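\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\x}{\mathbf{x}}
\newcommand{\B}{\mathcal{B}}
\begin{document}
\begin{center}
{\Large \bf On the nonlinear long-range gravity in warped backgrounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the exact field equations of the Randall-Sundrum model with
brane-localized curvature terms and an astronomically large extra
dimension. The radion-free version of this model is shown to have no
static asymptotically flat stars, however light. We then show that any
decrease of the curvature term on the hidden brane removes the
obstruction, and we construct exact weak-field stars with a regular bulk
for arbitrary warping. Their metric on the visible brane equals that of
nonlinear general relativity plus a sum of Yukawa terms. The remainder
is both quadratic in the source and suppressed by the induced term.
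\end{abstract}

\section{Introduction}
A curvature term induced on a brane \cite{DGP} can hide a compact extra
dimension of astronomical size. For a flat bulk this was shown in
\cite{DGKN}. In paper \cite{S} the same effect was obtained in the
Randall-Sundrum background \cite{RS}, for $kR\approx1$ and a large
induced term $\Omega^2$. The curvature term on the hidden brane was
tuned there so that the radion drops out of the linearized equations
\cite{NPB}, and the resulting model was proposed as self-consistent.
Nonlinear effects and strong warping were left open.

Linearized gravity with general brane terms was solved in \cite{SV},
where it was noted that the tuned case is degenerate and needs a
separate study. Conditions for the absence of ghosts are given in
\cite{LPR,Padilla,Miao}, and sum rules for the massive modes in
\cite{Miao}. Nonlinear stars without brane curvature terms were studied
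numerically and in a derivative expansion in \cite{Wiseman}.

The linear results leave two questions. The first is whether the
linearized fields approximate any exact solution. The second is whether
the predicted deviation from Einstein's theory survives nonlinear
corrections. For the parameters of \cite{S} its relative size is
$\Omega^{-2}\sim10^{-10}$, whereas the neglected terms have relative
size $10^{-6}$ near the Sun.

We answer both questions. For the tuned model the first answer is
negative (Theorem~1). For the detuned models both answers are positive,
for every $kR$ and uniformly in $\Omega$ (Theorem~2).

\section{The setup}
We take the action
\begin{align}
16\pi\hat G\,S={}&\int(\hat R+12k^2)\sqrt{-g}\,d^4x\,dy
+\int_{1}\Big(\frac{\Omega^2-1}{k}\tilde R-12k\Big)\sqrt{-q}\,d^4x
\nonumber\\
&+\int_{2}\Big(\frac bk\tilde R+12k\Big)\sqrt{-q}\,d^4x
\end{align}
on the $Z_2$ orbifold, with matter $t_{\mu\nu}$ on brane~1 only. Here
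$q_{\mu\nu}$ is the induced metric, $\tilde R$ is its scalar curvature,
$\Omega^2>1$ and $0\le b\le1$. The model of \cite{S,NPB} is $b=1$. The
radion has a positive kinetic term for $b<1$ and would be a ghost for
$b>1$ \cite{SV,Padilla}. The vacuum is
\begin{equation}\label{vac}
ds^2=e^{-2ky}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad 0\le y\le R.
\end{equation}
We put $\xi=\Omega^{-2}$ and $G=\hat Gk/\Omega^2$, and use units with
$k=1$.

Let $K_{\mu\nu}$ be the extrinsic curvature for the normal directed from
brane~1 to brane~2. Define
\begin{gather*}
L_{\mu\nu}=K_{\mu\nu}+q_{\mu\nu},\qquad
P_{\mu\nu}=\tfrac12\big(\tilde R_{\mu\nu}-\tfrac16\tilde Rq_{\mu\nu}\big),\\
S_{\mu\nu}=4\pi G\big(t_{\mu\nu}-\tfrac13t^\sigma_\sigma q_{\mu\nu}\big).
\end{gather*}
We write $\ell=L^\mu_\mu$, $J=P^\mu_\mu=\tilde R/6$ and
$|L|^2=L^\mu_\nu L^\nu_\mu$. The bulk equations are
$\hat R_{MN}=-4g_{MN}$, and the junction conditions are
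\begin{align}
(1-\xi)P_{\mu\nu}-\xi L_{\mu\nu}&=S_{\mu\nu}&&\text{on brane 1},\label{j1}\\
bP_{\mu\nu}+L_{\mu\nu}&=0&&\text{on brane 2}.\label{j2}
\end{align}
On any timelike hypersurface the Gauss and Codazzi constraints read
\begin{equation}\label{con}
\tilde R=\ell^2-|L|^2-6\ell,\qquad D_\mu L^\mu_\nu=\partial_\nu\ell .
\end{equation}
Inserting (\ref{j2}) into the first of them gives an exact equation on
brane~2,
\begin{equation}\label{closed}
(1-b)\tilde R=b^2\big(J^2-|P|^2\big),
\end{equation}
which is equation (8) of \cite{SV}. At $b=1$ its linear part disappears.
This is why the linearized theory leaves the radion undetermined.

\section{Massive modes in the linear approximation}
We first put the linear solution \cite{SV} into the form needed below.
For a static density $\rho$, write the metric of a surface
$y={\rm const}$ as
\begin{equation}\label{iso}
-e^{2\Phi}dt^2+e^{2\Psi}d\x^2,\qquad
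\Phi=-y+\psi+\chi,\quad \Psi=-y+\psi-\tfrac12\chi .
\end{equation}
Let $U=G\int\rho(\x')|\x-\x'|^{-1}d^3x'$, and let a dot denote
$\partial_y$. At first order $\psi|_{y=0}=U/3$, and in momentum space
(see Appendix~2)
\begin{gather}
\ddot\chi-4\dot\chi=e^{2y}p^2\chi,\nonumber\\
\big[(1-\xi)p^2\chi-2\xi\dot\chi\big]_{0}=-\tfrac{16\pi}{3}G\rho,\qquad
\big[be^{2R}p^2\chi+2\dot\chi\big]_{R}=0.\label{lin}
\end{gather}
Introduce the positive scalar product
$$
(u,v)=2\int_0^Re^{-2y}uv\,dy+(\Omega^2-1)u(0)v(0)+be^{-2R}u(R)v(R).
$$
Problem (\ref{lin}) states that for every $v$
$$
2\int_0^Re^{-4y}\dot\chi\dot v\,dy+p^2(\chi,v)
=-\tfrac{16\pi}3G\Omega^2\rho\,v(0).
$$
The first form has a complete orthonormal set of eigenfunctions $u_n$,
with eigenvalues $0=m_0^2<m_1^2<\dots$. The zero mode is constant, and
$$
u_0^{-2}=\Omega^2-\delta,\qquad \delta=(1-b)e^{-2kR}.
$$
Parseval's identity for the function equal to $1$ at $y=0$ and to $0$
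elsewhere gives $\sum u_n^2(0)=1/(\Omega^2-1)$; this argument is taken
from \cite{Miao}. Expanding $\chi$ in the $u_n$, we get
$\chi|_{y=0}=-\frac43(U+Y)$, where
\begin{gather}
Y(\x)=G\int\rho(\x')\sum_{n\ge0}c_n\frac{e^{-m_n|\x-\x'|}}{|\x-\x'|}\,d^3x',
\label{Y}\\
c_0=\frac{\delta}{\Omega^2-\delta},\qquad
c_n=\Omega^2u_n^2(0)\ \ (n\ge1),\qquad
\sum_{n\ge0}c_n=\frac1{\Omega^2-1}.\label{sum}
\end{gather}
On brane~1, therefore, $\Phi=-U-\frac43Y$ and $\Psi=U+\frac23Y$.

For $\rho\neq0$ the function $\chi$ cannot vanish identically on
brane~2. If it did, then $\dot\chi(R)=0$ by (\ref{lin}), and $\chi$
would vanish everywhere.

\section{Static solutions of the radion-free model}
Solutions are taken to be of class $C^6$, with a connected bulk. We call
a static brane {\it asymptotically flat} if it satisfies three
conditions. Its metric is $-N^2dt^2+q_{ij}dx^idx^j$ with
$\x\in\mathbb R^3$ and $N>0$. The components tend to those of a constant
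Lorentzian metric at infinity. Finally,
\begin{equation}\label{af}
\partial q=O(1/|\x|),\qquad\partial^2q\to0,\qquad
\int|\partial q|\big(|\partial^2q|+|\partial q|^2\big)d^3x<\infty .
\end{equation}
The usual power-law fall-off with any positive exponent satisfies
(\ref{af}).

\medskip\noindent{\bf Theorem 1.} {\it Let $b=1$, with $k$, $R$ and
$\Omega$ arbitrary. Consider a static solution in which brane~2 is
asymptotically flat.

(i) Brane~2 is flat, and the bulk is locally the vacuum (\ref{vac}).

(ii) Suppose also that brane~1 is asymptotically flat, and that
$t_{\mu\nu}$ tends to zero at infinity and obeys the null energy
condition. Then $t_{\mu\nu}\equiv0$ and brane~1 is flat.}

\medskip
Neither weak fields nor spherical symmetry are assumed. The main step is
the following identity. Let ${\cal R}_{ij}$, ${\cal G}_{ij}$ and
${\cal D}_i$ be the Ricci tensor, the Einstein tensor and the covariant
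derivative of $q_{ij}$. Put $H_{ij}={\cal D}_i{\cal D}_jN/N$. Denote the
traces by ${\cal R}$ and $H$, and traceless parts by a circle. Since
$\tilde R^t_t=-H$ and $\tilde R_{ij}={\cal R}_{ij}-H_{ij}$,
\begin{gather*}
4\big(|P|^2-J^2\big)=|\mathring{\cal R}-\mathring H|^2+\tfrac23{\cal R}H,\\
{\cal G}^{ij}H_{ij}=\mathring{\cal R}^{ij}\mathring H_{ij}-\tfrac16{\cal R}H .
\end{gather*}
The electric part of the Weyl tensor is
$E=\frac12(\mathring{\cal R}+\mathring H)$. Using
${\cal D}_i{\cal G}^{ij}=0$, we obtain the static form of the
Gauss-Bonnet identity,
\begin{equation}\label{gb}
{\cal D}_i\big({\cal G}^{ij}{\cal D}_jN\big)=N\big(|E|^2+J^2-|P|^2\big).
\end{equation}
By (\ref{af}) the vector on the left is integrable, so its flux tends to
zero along a sequence of large spheres. Together with (\ref{closed})
this gives, on brane~2 and for any $b$,
\begin{equation}\label{charge}
(1-b)\int N\tilde R\,dV=-b^2\int N|E|^2dV ,
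\end{equation}
the integrals being taken along that sequence. At $b=1$ we conclude that
$E=0$. Thus the hidden brane can feel no tidal field. Appendix~1 derives
(i) and (ii) from this fact.

In the linear solution
$E_{ij}=\frac34(\partial_i\partial_j-\frac13\delta_{ij}\Delta)\chi$ does
not vanish on brane~2. The model therefore has a linearization
instability, of the general kind known from \cite{BD}.

One can also see what happens if the radion is allowed to depend on
time. The extra linearized symmetry of \cite{NPB} acts on brane~2, up to
a change of coordinates, as a Weyl rescaling by an arbitrary factor
$1+2w(t,\x)$. Apply it to the static linear solution. In Galilean
coordinates of brane~2 the first-order metric is
$$(1+2w)\big[-(1+2\chi)dt^2+(1-\chi)d\x^2\big].$$
Then $P_{\mu\nu}=\tau_{\mu\nu}-\partial_\mu\partial_\nu w$, where
$\tau_{\mu\nu}$ is transverse and traceless:
$$
\tau_{00}=\tfrac12\Delta\chi,\qquad\tau_{0i}=0,\qquad
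\tau_{ij}=\tfrac14(\delta_{ij}\Delta-\partial_i\partial_j)\chi .
$$
If this field is tangent to a family of exact solutions, (\ref{closed})
requires
$$
(\Box w)^2-\partial_\mu\partial_\nu w\,\partial^\mu\partial^\nu w
+2\tau^{\mu\nu}\partial_\mu\partial_\nu w=|\tau|^2 .
$$
Let $w$ and its time derivatives fall off like a Newtonian potential.
The space integral of the first two terms is
$\partial_t^2\int|\nabla w|^2$, and that of the third is
$-\partial_t^2\int\nabla\chi\cdot\nabla w$. Hence
\begin{equation}\label{virial}
\frac{d^2}{dt^2}\int\big|\nabla\big(w-\tfrac12\chi\big)\big|^2d^3x
=\frac38\int(\Delta\chi)^2d^3x>0 .
\end{equation}
The right-hand side is constant. So the radion is excited at {\it first}
order in the source, and the $L^2$ norm of its gradient grows linearly
at late times.

\section{Static solutions of the detuned model}
For $b<1$ the curvature $\tilde R$ can balance the tidal term in
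(\ref{charge}). The next theorem shows that no other obstruction exists
for weak spherical sources.

\medskip\noindent{\bf Theorem 2.} {\it Fix any $kR>0$ and any smooth,
compactly supported radial function $\rho_0(\x)$. There are constants
$c,C>0$, independent of $b$ and $\Omega$, with the following property.
Whenever
$$0\le b<1,\qquad\Omega^2\ge2,\qquad0<\epsilon<c\,(1-b),$$
the model has an exact static spherically symmetric solution in which
brane~1 carries a perfect fluid of density $G\rho=\epsilon\rho_0$. The
bulk is regular and both branes are asymptotically flat. The metric on
brane~1 has the form (\ref{iso}) with
\begin{equation}\label{main}
\big|\Phi-\Phi_E+\tfrac43Y\big|+\big|\Psi-\Psi_E-\tfrac23Y\big|
\le C\,\frac{\epsilon^2}{\Omega^2}
\end{equation}
for all $\x$. Here $\Phi_E,\Psi_E$ describe the exact weak-field star of
four-dimensional general relativity with the same $G$ and $\rho(\x)$.
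The same bound holds for the first and second derivatives.}

\medskip
The proof is given in Appendix~2. If $\rho_0$ is non-negative and
non-increasing, the pressure constructed there obeys
$|\Pi|\le C\epsilon\rho$. Such matter satisfies the energy condition of
Theorem~1. Hence, for $0\le b\le1$ and $\Omega^2\ge2$, {\it static
asymptotically flat stars obeying the null energy condition exist if and
only if $b\ne1$.}

The factor $\Omega^{-2}$ in (\ref{main}) is essential. A remainder
$O(\epsilon^2)$ would exceed the Yukawa terms as soon as
$\epsilon>\Omega^{-2}$, which is the regime of \cite{S}. Estimate
(\ref{main}) shows that all unsuppressed nonlinear terms are those of
Einstein's theory. These include the terms responsible for the standard
perihelion advance. The leading deviation is given by $Y$, and by
(\ref{sum})
$$0\le Y\le \frac{U}{\Omega^2-1}$$
at all distances if $\rho\ge0$.

\section{Discussion and final remarks}
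An astronomically large warped dimension is compatible with exact static
stars, but the radion cannot be tuned away. Keeping it costs little. By
Section~3 the Eddington parameter of the massless sector satisfies
$$1-\gamma=\frac{2\delta}{3\Omega^2+\delta},$$
in agreement with \cite{SV}. For $b=1/2$ and the values $kR=1$,
$\Omega=10^5$ of \cite{S} this is about $5\cdot10^{-12}$.

It was suggested in \cite{S} that strong warping might suppress the
massive modes exponentially. According to (\ref{sum}) it suppresses the
radion term $c_0$, while the total weight of the massive modes tends to
$1/(\Omega^2-1)$. The warping only redistributes this weight among the
masses.

Our results have the following limits. Theorem~1 does not cover rotating
or cosmological solutions, or horizons that reach brane~2, as that of the
black string does. Identity (\ref{virial}) does not determine the end
state of the radion growth. Theorem~2 concerns weak spherical sources,
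with $\epsilon\sim G\rho/k^2$. Its constants depend on $kR$ and on the
profile and have not been evaluated, so the solar values are quoted only
as orders of magnitude. Dynamical stability and the stabilization of $R$
are not addressed.

\section{Appendix 1}
We complete the proof of Theorem~1, starting from $E=0$ and $J^2=|P|^2$
on brane~2.

\medskip\noindent{\it Brane~2 is flat.}
The traceless Ricci tensor of the optical metric $N^{-2}q_{ij}$ equals
$2E$, so this metric has constant curvature. The curvature tends to zero
at infinity, and the metric is complete on $\mathbb R^3$. Hence it is
Euclidean. In its Cartesian coordinates
$q_{\mu\nu}=e^{2w(\x)}\eta_{\mu\nu}$. By (\ref{af}), $w$ and
$|\x||\nabla w|$ are bounded, and
$|\nabla w|(|\nabla\nabla w|+|\nabla w|^2)$ is integrable.

Put $s=|\nabla w|^2$. Then
$P_{\mu\nu}=-\partial_\mu\partial_\nu w+\partial_\mu w\partial_\nu w
-\frac12s\eta_{\mu\nu}$, and the equation $J^2=|P|^2$ becomes
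$$\nabla\cdot V=0,\qquad V=(\Delta w+s)\nabla w-\tfrac12\nabla s .$$
This is the field equation of ${\cal L}=\frac12s\Delta w+\frac14s^2$,
the anomaly action of a dilaton \cite{KS}, which is known to arise for
the radion \cite{Csaki}. We use a local form of Derrick's scaling
argument \cite{Derrick}. On a solution, a variation $\delta w=f$ gives
$$\delta{\cal L}=\nabla\cdot\big(fV+\tfrac12s\nabla f\big).$$
On the other hand, $\delta{\cal L}=3{\cal L}+\frac14s^2$ for $f=w$, and
$\delta{\cal L}={\cal L}+\nabla\cdot(\x{\cal L})$ for
$f=\x\cdot\nabla w$. Taking $f=w-3\x\cdot\nabla w$, we find
$$\tfrac14s^2=\nabla\cdot\big(fV+\tfrac12s\nabla f+3\x{\cal L}\big).$$
The vector on the right is bounded by
$C|\nabla w|(|\nabla\nabla w|+|\nabla w|^2)$ and so is integrable.
Therefore $s=0$. Brane~2 is flat, and (\ref{j2}) gives
$K_{\mu\nu}=-q_{\mu\nu}$.

\medskip\noindent{\it The bulk is locally the vacuum.}
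In Gaussian coordinates the Einstein equations fix the second normal
derivative of the metric in terms of $q$ and $K$. We can therefore attach
a piece of (\ref{vac}) behind brane~2 and obtain a static $C^2$ Einstein
metric. Replacing $-dt^2$ by $dt^2$ makes it a Riemannian Einstein
metric. Such a metric is real analytic in harmonic coordinates
\cite{DK}. Its Killing field $\partial_t$ obeys an elliptic equation, so
this field and its norm $N$ are analytic too.

Put $z=1/N$. On the attached piece the metric $z^2g$ is flat, and $dz$ is
parallel and of unit length with respect to it. By analyticity the same
holds throughout the bulk. Thus, locally,
\begin{equation}\label{ads}
ds^2=z^{-2}(-dt^2+d\x^2+dz^2),
\end{equation}
which proves (i). In particular $|\nabla\ln N|=1$, so $N$ has no zero at
a finite distance. Non-degenerate black holes that do not reach brane~2
are thus excluded as well.

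\medskip\noindent{\it Brane~1 is empty.}
The spatial section of brane~1 is simply connected. The coordinates
$(\x,z)$ therefore continue along it and immerse it in Euclidean
$\mathbb R^4$ as a complete hypersurface with bounded $z$. Let $\theta$
be the angle between its normal and the $z$ axis. Let $\kappa_i$ be its
Euclidean principal curvatures, positive for a convex graph $z=Z(\x)$
with $\cos\theta>0$. The eigenvalues of $K^\mu_\nu$ are
$$K_0=-\cos\theta,\qquad K_i=-\cos\theta-z\kappa_i .$$
The Gauss equation in (\ref{ads}) gives
$\tilde R^1_1-\tilde R^0_0=(K_1-K_0)(K_2+K_3)$. So (\ref{j1}) yields
\begin{equation}\label{nec}
4\pi G(t^1_1-t^0_0)=z\kappa_1\Big[\xi+(1-\xi)
\Big(\cos\theta+\frac z2(\kappa_2+\kappa_3)\Big)\Big],
\end{equation}
and similarly for the other two directions. Where $\theta$ and the
$\kappa_i$ are small the bracket is positive, and the null energy
condition gives $\kappa_i\ge0$.

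By (\ref{j1}), $L\to0$ at infinity, so $\theta\to0$ and $\kappa_i\to0$
there. Outside a compact set the projection to $\x$ thus changes lengths
by at most a factor of two. By completeness its image is unbounded, and
all paths outside a large ball can be lifted. The exterior of a ball is
simply connected, so the brane contains a graph $z=Z(\x)$ over such an
exterior. Enlarging the ball, we have $\kappa_i\ge0$ on this graph. Along
every straight line that misses the ball $Z$ is convex and bounded, and
hence constant. So the graph is horizontal.

Let $r_*$ be the infimum of the radii to which this horizontal sheet can
be continued, and suppose $r_*>0$. By completeness the sheet extends to
$|\x|=r_*$, where $\theta=\kappa_i=0$. It then continues to a slightly
smaller radius as a graph on which the brackets (\ref{nec}) are positive.
The argument with straight lines shows that this continuation is
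horizontal, a contradiction. So $r_*=0$ and the brane is a plane
$z={\rm const}$. Then $P=L=0$, and $t_{\mu\nu}=0$ by (\ref{j1}). This
proves (ii).

\section{Appendix 2}
We prove Theorem~2. We solve a subset of the equations, in a gauge with
prescribed mean curvature, and recover the others from the Bianchi
identities. This strategy is familiar from the Cauchy problem of general
relativity, see for example \cite{AM}.

\medskip\noindent{\it Reduced equations.}
Take the spherically symmetric metric
$$ds^2=n^2dy^2-e^{2\Phi}dt^2+e^{2\Psi}(d\x+\beta\,dy)^2,\qquad0\le y\le R,$$
with $\Phi,\Psi$ as in (\ref{iso}) and $\beta$ a radial vector. The bulk
equations consist of (\ref{con}) and
\begin{align}
(\partial_y-{\cal L}_\beta)q_{\mu\nu}&=2n(L_{\mu\nu}-q_{\mu\nu}),\label{evq}\\
(\partial_y-{\cal L}_\beta)L^\mu_\nu&=-D^\mu D_\nu n
+n\big(\tilde R^\mu_\nu+(4-\ell)L^\mu_\nu+\ell\delta^\mu_\nu\big),\label{evL}
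\end{align}
where ${\cal L}_\beta$ is the Lie derivative. Write $L^t_t=\lambda$ and
$L^i_j=A_{ij}+\frac13(\ell-\lambda)\delta_{ij}$ with $A$ traceless. With
flat operators $\nabla$ and $\Delta$,
\begin{align*}
\tilde R&=-2e^{-2\Psi}\big(3\Delta\psi+|\nabla\Phi|^2+|\nabla\Psi|^2
+\nabla\Phi\cdot\nabla\Psi\big),\\
\tilde R^t_t&=-e^{-2\Psi}\big(\Delta\Phi+\nabla\Phi\cdot\nabla(\Phi+\Psi)\big),\\
D^\mu D_\mu n&=e^{-2\Psi}\big(\Delta n+\nabla n\cdot\nabla(\Phi+\Psi)\big).
\end{align*}
We fix the slicing by requiring $\ell=\ell_1+(\ell_2-\ell_1)y/R$, with
unknown functions $\ell_{1,2}(\x)$. On each slice we impose
\begin{align}
\tilde R&=\ell^2-|L|^2-6\ell,\label{e1}\\
\partial_iA_{ij}&=\tfrac13\partial_j(2\ell+\lambda)
-A_{ij}\partial_i(\Phi+3\Psi)+\tfrac13(4\lambda-\ell)\partial_j\Phi,\label{e2}\\
-nA_{ij}&=\partial_{(i}\beta_{j)}-\tfrac13\delta_{ij}\nabla\cdot\beta,\label{e3}\\
D^\mu D_\mu n&=n(2\ell-|L|^2)-\dot\ell+\beta\cdot\nabla\ell.\label{e4}
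\end{align}
These are the two constraints, the spatial traceless part of
(\ref{evq}), and the trace of (\ref{evL}). We add the equation for
$\Phi-\Psi$ from (\ref{evq}) and the $tt$ component of (\ref{evL}):
\begin{align}
\dot\chi&=\beta\cdot\nabla\chi
+\tfrac29\big[n(4\lambda-\ell)-\nabla\cdot\beta\big],\label{e5}\\
\dot\lambda&=\beta\cdot\nabla\lambda-e^{-2\Psi}\nabla\Phi\cdot\nabla n
+n\big(\tilde R^t_t+(4-\ell)\lambda+\ell\big).\label{e6}
\end{align}
Of the junction conditions we impose the $tt$ components and the traces.
Using (\ref{e1}) in the traces, we have at $y=0$
\begin{equation}\label{b1}
\begin{aligned}
(1-\xi)P^t_t-\xi\lambda&=-4\pi G\big(\tfrac23\rho+\Pi\big),\\
\ell_1&=\tfrac{1-\xi}6(\ell^2-|L|^2)-4\pi G\big(\tfrac13\rho-\Pi\big),
\end{aligned}
\end{equation}
and at $y=R$
\begin{equation}\label{b2}
bP^t_t+\lambda=0,\qquad(1-b)\ell_2=-\tfrac b6(\ell^2-|L|^2).
\end{equation}
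The pressure is defined so that $t_{\mu\nu}$ is conserved:
\begin{equation}\label{press}
\Pi(r)=e^{-\Phi}\int_r^\infty\rho\,\partial_re^{\Phi}\,dr,\qquad r=|\x|.
\end{equation}

\medskip\noindent{\it Function spaces.}
For $a=0,1,2$ and $m>3$, let $\B^m_a$ be the Banach space of spherically
symmetric functions or tensors with the norm
$${\rm ess\,sup}\,|\hat f|/\omega_a,\qquad\omega_a=p^{-a}(1+p)^{a-m},$$
where $\hat f$ is the Fourier transform and $p=|{\bf p}|$. Then
$\B^m_0\subset\B^m_1\subset\B^m_2$. A derivative lowers $m$ by one, and
also lowers $a$ by one if $a>0$. The following products are bounded:
\begin{equation}\label{prod}
\B^m_2\cdot\B^m_0\subset\B^m_0,\qquad
\B^m_1\cdot\B^m_1\subset\B^m_0,\qquad
\B^m_2\cdot\B^m_2\subset\B^m_1 .
\end{equation}
Indeed, for $p\ge1$ one of the two momenta in the convolution is at least
$p/2$, and the other weight is integrable. For $p\le1$ one uses,
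respectively, $\omega_2\in L^1$, $\omega_1\in L^2$ and
$p^{-2}*p^{-2}={\rm const}/p$.

Fix $m=20$ and look for
$$\chi,\ \psi,\ n-1,\ \beta\in\B^m_2,\qquad A\in\B_1^{m-1},\qquad
\lambda,\ \ell_1,\ \ell_2\in\B_0^{m-1}.$$
Functions of $y$ are required to be bounded in these norms, and
continuous in the norms with $m$ lowered by one.

By (\ref{prod}), equations (\ref{e1}), (\ref{e2}) and (\ref{e4}) define
analytic maps into $\B_0^{m-2}$, and (\ref{e3}) an analytic map into
$\B_1^{m-1}$. Their linearization in $(\psi,A,\beta,n)$ at the vacuum is
triangular. Its diagonal entries are multiples of the Laplacian, of the
divergence of a traceless tensor, and of the traceless gradient of a
radial vector. In spherical symmetry each of these multiplies a single
Fourier amplitude by a nonzero constant times $p^2$ or $p$, so each is an
isomorphism.

The implicit function theorem now gives $(\psi,A,\beta,n)$ as analytic
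functions of $y$ and of small $(\chi,\lambda,\ell,\dot\ell)$ on the same
slice. The pair $(\psi,A)$ does not depend on $\dot\ell$. At linear order
$$\Delta\psi=e^{-2y}\ell,\qquad\nabla\cdot\beta=-\ell-\tfrac12\lambda,
\qquad P^t_t=-\tfrac12e^{2y}\Delta\chi .$$
The pressure is analytic in $\Phi$ as well. Indeed,
$\nabla(e^\Phi\Pi)=-\rho\nabla e^\Phi$ lies in $\B_0^{m-1}$, so
$e^\Phi\Pi\in\B^m_1$. This function is unchanged when multiplied by a
fixed smooth cutoff, and hence $\Pi\in\B_0^m$ by (\ref{prod}).

\medskip\noindent{\it The linear estimate.}
After these substitutions, (\ref{e5}), (\ref{e6}) and the first equations
in (\ref{b1}), (\ref{b2}) become, in momentum space,
\begin{gather}
\dot\chi=\lambda+f,\qquad\dot\lambda=4\lambda+e^{2y}p^2\chi+g,\nonumber\\
\big[\tfrac{1-\xi}2p^2\chi-\xi\lambda\big]_0=g_1,\qquad
\big[\tfrac b2e^{2R}p^2\chi+\lambda\big]_R=b\,g_2 .\label{bvp}
\end{gather}
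Here $f\in\B_1^{m-1}$ and $g,g_1,g_2\in\B_0^{m-2}$. Apart from the term
$-\frac{8\pi}3G\rho$ in $g_1$, they are at least quadratic in the
unknowns and $\epsilon$. Dropping the quadratic terms gives (\ref{lin}).

We claim that for given right-hand sides (\ref{bvp}) has a unique
solution, and that
\begin{equation}\label{est}
\sup_y\big(p^2|\chi|+(1+p)|\lambda|\big)\le
C\big(p\sup_y|f|+\sup_y|g|+|g_1|+|g_2|\big)
\end{equation}
uniformly in $p>0$, $\xi\in[0,\frac12]$ and $b\in[0,1]$.

In the variables $X=p^2\chi$ and $\lambda$ the problem is continuous in
the parameters up to $p=0$. For a real solution of the homogeneous
problem,
$$\big[e^{-4y}X\lambda\big]_0^R=\int_0^Re^{-4y}(p^2\lambda^2+e^{2y}X^2)\,dy .$$
The boundary conditions make the left side non-positive. So $X=0$, then
$\lambda(R)=0$, and then $\lambda=0$. This proves unique solvability and,
by compactness, (\ref{est}) for bounded $p$.

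For large $p$ put $v_\pm=\lambda\pm pe^y\chi$ and $\bar p=bpe^R$. Then
\begin{gather*}
\dot v_\pm=\pm pe^y(v_\pm+f)+g+O(|v_+|+|v_-|),\\
v_-(0)=\frac{(1-\xi)p-2\xi}{(1-\xi)p+2\xi}\,v_+(0)+O(|g_1|/p),\\
v_+(R)=\frac{\bar p-2}{\bar p+2}\,v_-(R)+O(|g_2|/p).
\end{gather*}
Integrate $v_-$ from $0$ and $v_+$ from $R$. Both reflection coefficients
have modulus at most one, and each crossing of the interval gives a
factor at most $e^{-pR}$. Hence
$$\sup|v_\pm|\le C\sup|f|+\frac Cp\big(\sup|v_\pm|+\sup|g|+|g_1|+|g_2|\big),$$
which gives (\ref{est}) for large $p$.

Estimate (\ref{est}) says exactly that $\chi\in\B_2^m$ and
$\lambda\in\B_0^{m-1}$, so no derivatives are lost. The required
continuity in $y$ follows from the equations.

\medskip\noindent{\it Solution of the reduced equations.}
For $W=(\chi,\lambda,\ell_1,\ell_2)$, equations (\ref{e5})--(\ref{b2})
now take the form
$$W=\epsilon W_1+F(W,\epsilon).$$
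The linear solution $W_1$ has $\ell_2=0$ and is bounded uniformly in $b$
and $\xi$. The map $F$ is analytic and at least quadratic. Its first
three components have bounds independent of $b$ and $\xi$, and the last
has one extra factor $(1-b)^{-1}$. For $\epsilon<c(1-b)$ the right-hand
side is therefore a contraction of a ball $\|W\|\le C\epsilon$, and it
has a fixed point.

The right-hand sides of (\ref{e5}) and (\ref{e6}) are analytic maps that
lower $m$ by one. Differentiating them repeatedly shows that the $j$-th
$y$-derivatives of all fields are continuous in the spaces with $m$
lowered by $j+1$, for $j\le6$. So the metric is $C^6$.

A radial function in $\B_2^m$ tends to zero together with its first and
second derivatives, and these derivatives lie in $L^2$. Its gradient is
$O(1/r)$, because $|\partial_r(\sin pr/pr)|\le2/r$. Thus both branes
satisfy (\ref{af}).

\medskip\noindent{\it The remaining equations.}
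By (\ref{e3}) and (\ref{e5}), the two sides of (\ref{evq}) differ by
$2\alpha q_{\mu\nu}$ for some $\alpha\in\B_2^{m-2}$. By (\ref{e1}),
(\ref{e4}) and (\ref{e6}), the two sides of (\ref{evL}) differ by a
purely spatial traceless tensor $B\in\B_1^{m-3}$.

The constraints (\ref{con}) hold for every $y$, so $(\dot q,\dot L)$
solves the linearized constraints. By the contracted Bianchi identity, so
does the pair of derivatives prescribed by (\ref{evq}) and (\ref{evL}).
Their difference $(2\alpha q,B)$ therefore satisfies
$$3D^\mu D_\mu\alpha+\tilde R\alpha=A_{ij}B_{ij},\qquad
D_\mu B^\mu_j=\ell\,\partial_j\alpha-4L^i_j\partial_i\alpha .$$
Inverting the flat Laplacian and divergence and using (\ref{prod}), we
get
$$\|\alpha\|+\|B\|\le C\epsilon(\|\alpha\|+\|B\|).$$
Hence $\alpha=B=0$, and all bulk equations hold.

Next let $Q^\mu_\nu$ be the difference of the two sides of (\ref{j1}) or
(\ref{j2}). We have imposed $Q^t_t=Q^\mu_\mu=0$. The tensor
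$Q^\mu_\nu-\delta^\mu_\nu Q^\sigma_\sigma$ is conserved, by the
four-dimensional Bianchi identity, (\ref{con}) and (\ref{press}). In
spherical symmetry this means
$\partial_r(r^3e^{\Phi+3\Psi}Q^r_r)=0$. Regularity at $r=0$ gives $Q=0$.

\medskip\noindent{\it Comparison with general relativity.}
The construction includes the value $\xi=0$. There (\ref{j1}) is the
four-dimensional Einstein equation, so the metric on brane~1 is
$(\Phi_E,\Psi_E)$.

Let $T(\xi)\in\B_2^m$ be the pair $(\Phi,\Psi)|_{y=0}$ minus its part
linear in $\epsilon$. The metric on brane~1 is determined by the first
three components of $W$, so $\|T\|\le C\epsilon^2$ uniformly in $b$.

The reduced equations are affine in $\xi$. By (\ref{est}) and a Neumann
series, the contraction argument and this bound also hold for complex
$\xi$ in a fixed neighbourhood of $[0,\frac12]$, where $T$ is
holomorphic. Cauchy's inequality gives
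$$\|T(\xi)-T(0)\|\le C\epsilon^2\xi .$$
By Section~3 the linear parts at $\xi$ and at $0$ differ by
$(-\frac43Y,\frac23Y)$. The norm of $\B_2^m$ bounds a function and its
first two derivatives uniformly in $\x$. This proves (\ref{main}).

\end{document}
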